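\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
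\newcommand{\cutm}{\delta_\square}
\newcommand{\cutn}[1]{\lVert #1\rVert_{\square}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\flo}[1]{\lfloor #1\rfloor}
\newcommand{\Orth}{\mathrm{O}}
\DeclareMathOperator{\sgn}{sgn}

\title[Approximating Weisfeiler--Leman indistinguishable graphons]{Approximating Weisfeiler--Leman indistinguishable graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hladk\'y and Hng [\emph{European J. Combin. 113 (2023), 103751}] proved that fractionally isomorphic graphons can be approximated within cut distance $\eps$ by fractionally isomorphic graphs. The order of their graphs is of tower type in $1/\eps$. We show that every order $n\ge 2^{C/\eps^2}$ suffices, which is optimal apart from the constant $C$. We also show that their theorem fails at every higher level of the Weisfeiler--Leman hierarchy: for each $k$ there are two $k$-WL indistinguishable graphons which cannot be approximated even by $2$-WL indistinguishable graphs.
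\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Graphons are the limits of dense graphs in the cut distance $\cutm$; see~\cite{Lovasz}. Since homomorphism densities are continuous, any relation between graphs that is defined by the equality of some of these densities passes to the limit. The converse is more delicate. Given two graphons in such a relation, one has to find finite approximations of them that satisfy the relation \emph{exactly}, and random samples will usually not do.

The basic example is fractional isomorphism, which goes back to Tinhofer~\cite{Tinhofer}. We use the description from~\cite{RSU}. A partition $\{P_i\}$ of the vertex set of a graph into nonempty parts is \emph{equitable} if there are numbers $D_{i,j}$ such that every vertex of $P_i$ has exactly $D_{i,j}$ neighbours in $P_j$. Two graphs are \emph{fractionally isomorphic} if they admit equitable partitions with the same sizes $|P_i|$ and the same numbers $D_{i,j}$. Equivalently, they receive the same number of homomorphisms from every tree~\cite{Dvorak,DGR}. Greb\'ik and Rocha~\cite{GR} carried this theory over to graphons, where one of the equivalent definitions is that $t(T,U)=t(T,W)$ for every tree $T$. Their question about finite approximations was answered by Hladk\'y and Hng.

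\begin{theorem}[{\cite[Theorem~1.2]{HH}}]\label{thm:HH}
Let $\cu$ be a family of fractionally isomorphic graphons and let $\eps>0$. If $n\ge n_0$ for a suitable $n_0$, then there are fractionally isomorphic graphs $H_U$, $U\in\cu$, on $[n]$ with $\cutm(U,H_U)\le\eps$.
\end{theorem}

The proof in~\cite{HH} rests on Szemer\'edi's regularity lemma and yields a number $n_0$ of tower type in $1/\eps$. It uses only the degrees in regular pairs, and Hladk\'y and Hng asked whether a regularity lemma for degrees alone could have much better bounds. Garbe and Hladk\'y~\cite{GH} showed that it cannot. Our first result removes the tower nevertheless.

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ with the following property. For every $n\ge2$ and every family $\cu$ of fractionally isomorphic graphons there are fractionally isomorphic graphs $H_U$, $U\in\cu$, on $[n]$ such that
\[
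\cutm(U,H_U)\le\frac{C}{\sqrt{\log n}}\qquad\text{for all }U\in\cu\;.
\]
\end{theorem}

The same rate holds in the companion result~\cite[Theorem~1.3]{HH} on regular graphons. A graphon $U$ is \emph{regular of degree $p$} if $\int U(x,y)\D y=p$ for almost every $x$.

\begin{theorem}\label{thm:regular}
There is an absolute constant $C$ with the following property. For every $n\ge2$ and $p\in[0,1]$ there is an integer $D$ such that every regular graphon of degree $p$ is within cut distance $C/\sqrt{\log n}$ of a $D$-regular graph on $[n]$.
\end{theorem}

Both theorems are optimal up to the value of $C$, because a better rate is impossible even for a single graphon and unrestricted graphs.

\begin{proposition}\label{prop:lower}
For every $n\ge2$ there is a regular graphon $U$ such that $\cutm(U,G)\ge 1/(250\sqrt{\log n})$ for every graph $G$ on $n$ vertices.
\end{proposition}

Lower bounds of this order are known from the work of Conlon and Fox~\cite{CF} on weak regularity and of Klopp and Verzelen~\cite{KV} on graphon estimation. We include a short proof for completeness.

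Fractional isomorphism is the first level of the Weisfeiler--Leman (WL) hierarchy. Two graphs are \emph{$k$-WL indistinguishable} if they receive the same number of homomorphisms from every graph of treewidth at most $k$. By~\cite{Dvorak,DGR}, this happens precisely when the $k$-dimensional Weisfeiler--Leman algorithm does not tell them apart. B\"oker~\cite{Boker} extended the Greb\'ik--Rocha theory to all levels. Following him, we call graphons $U$ and $W$ \emph{$k$-WL indistinguishable} if $t(F,U)=t(F,W)$ for every loopless multigraph $F$ of treewidth at most $k$. It is natural to ask how far up the hierarchy Theorem~\ref{thm:HH} extends.

\begin{question}\label{qu:WL}
For which $k,\ell\in\N$ is it true that for any two $k$-WL indistinguishable graphons $U$ and $W$ there are graphs $G_n\to U$ and $H_n\to W$ such that $G_n$ and $H_n$ are $\ell$-WL indistinguishable for each $n$?
\end{question}

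The closest negative result we know of is due to Hladk\'y, I\v{l}kovi\v{c}, Le\'on and Shu~\cite{HILS}, who found cospectral graphons that cannot be approximated by cospectral graphs. Their graphons have different edge densities, so they are separated already at the first level. Our second main result shows that no finite level of agreement between two graphons guarantees approximations at the second level.

\begin{theorem}\label{thm:WL}
For every $k\in\N$ there are $k$-WL indistinguishable graphons $U$ and $W$ and a constant $c>0$ such that no two $2$-WL indistinguishable graphs $G$ and $H$ satisfy $\cutm(U,G)\le c$ and $\cutm(W,H)\le c$.
\end{theorem}

Indistinguishability at a given level implies indistinguishability at all lower levels. Hence Theorems~\ref{thm:HH} and~\ref{thm:WL} settle Question~\ref{qu:WL}.

\begin{corollary}
The statement in Question~\ref{qu:WL} is true if and only if $\ell=1$.
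\end{corollary}

Section~\ref{ssec:idea} outlines the two main arguments, and Section~\ref{sec:prel} collects the background. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}, Theorem~\ref{thm:regular} and Proposition~\ref{prop:lower} in Section~\ref{sec:regular}, and Theorem~\ref{thm:WL} in Section~\ref{sec:WL}.

\subsection{Proof idea}\label{ssec:idea}

As in~\cite{HH}, the proof of Theorem~\ref{thm:rate} starts from the fact that all members of $\cu$ have a common quotient graphon. The quotient may be thought of as an equitable partition with a continuum of parts, which we call fibres. In~\cite{HH} the fibres are merged into boundedly many clusters. Merging disturbs the degrees, and the regularity lemma is needed to keep them under control. We do not merge fibres. Instead we keep $M\approx n^{2/3}$ randomly chosen fibres and discard all the others. Any two of the chosen fibres form an exactly biregular pair, and one choice works for the whole family (Lemma~\ref{lem:fibres}). We then cut each fibre into $m\approx n^{1/3}$ cells of equal measure, guided by a weakly regular partition (Lemma~\ref{lem:cells}). Finally, we replace each weighted pair by a random regular bipartite graph (Lemma~\ref{lem:round}).

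The graphons in Theorem~\ref{thm:WL} come from the construction of Cai, F\"urer and Immerman~\cite{CFI}, with each bit replaced by the orientation of an orthonormal frame in $\R^d$. We add \emph{probes}, each of which carries two unit vectors in every one of these Euclidean spaces. If $d$ is large, then the vectors that any $k+1$ probes carry in one space are fixed by a common reflection. So the probes do not reveal orientations, and the graphons are $k$-WL indistinguishable (Lemma~\ref{lem:densities}).

In finite approximations, the $2$-WL colouring yields exact Euclidean coordinates (Lemma~\ref{lem:coordinates}), and the orthogonal group is replaced by the \emph{finite} symmetry group of a point set. By Jordan's theorem, a well-chosen pair of vectors is not fixed by any orientation-reversing element of such a group (Lemma~\ref{lem:groups}). A single probe therefore reveals all the orientations at once, and with them the parity that separates the two graphons. The idea of using Jordan's theorem as an obstruction to finite approximation is due to Turing~\cite{Turing}; see also Gelander~\cite{Gelander}.

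\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We put $[n]=\{1,\dots,n\}$, and $\log$ is the logarithm to base~$2$. Constants implied by $O(\cdot)$ are absolute. We write $|x|$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm, $S^{d-1}$ for the unit sphere in $\R^d$ and $\Orth(d)$ for the orthogonal group. Finite sets carry the uniform probability measure and $[0,1]$ carries Lebesgue measure.

\subsection{Tools}
We use the following three classical results.

\begin{theorem}[McDiarmid~\cite{McDiarmid}]\label{thm:mcd}
Let $h$ be a measurable function of $r$ independent random variables which changes by at most $c$ when one variable is changed. Then for $t>0$ each of $\Prob(h\ge\E h+t)$ and $\Prob(h\le\E h-t)$ is at most $\exp(-2t^2/(rc^2))$.
\end{theorem}

The second follows from the total unimodularity of incidence matrices of bipartite graphs; see~\cite[Chapter~19]{Schrijver}.

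\begin{theorem}\label{thm:polytope}
Let $D$ be an integer. Every $m\times m$ matrix with entries in $[0,1]$ and all row and column sums equal to $D$ is a convex combination of $\{0,1\}$-matrices with all row and column sums equal to $D$.
\end{theorem}

\begin{theorem}[{Jordan; see~\cite[\S36]{CR}}]\label{thm:jordan}
For every $d$ there is $J(d)$ such that every finite subgroup of $\Orth(d)$ has an abelian subgroup of index at most $J(d)$.
\end{theorem}

\subsection{Graphons}
The facts recalled here can be found in~\cite{Lovasz,Janson}. A \emph{graphon} is a symmetric Borel function $U\colon\Omega^2\to[0,1]$, where $\Omega$ is a standard Borel probability space, possibly with atoms. A graph $G$ is identified with its adjacency matrix $A_G$, viewed as a graphon on $V(G)$. For a loopless multigraph $F$, the density $t(F,U)$ is the integral of $\prod_{ij\in E(F)}U(\omega_i,\omega_j)$ over $\Omega^{V(F)}$, where edges are counted with multiplicity.

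The \emph{cut norm} of a bounded function $K$ on $\Omega^2$ is $\cutn{K}=\sup_{S,T}|\int_{S\times T}K|$. It is at most $\norm{K}_1$. For a measure-preserving map $\phi$ into $\Omega$, let $U^\phi(a,b)=U(\phi(a),\phi(b))$. The \emph{cut distance} $\cutm(U,W)$ is the infimum of $\cutn{U^\phi-W^\psi}$ over measure-preserving maps $\phi$ and $\psi$ from $[0,1]$ to the spaces of $U$ and $W$. It is a pseudometric bounded by~$1$, and $\cutm(U,U^\phi)=0$. If $\Omega$ is atomless, then $\cutm(U,G)$ is the infimum of $\cutn{U-A_G^\alpha}$ over measure-preserving maps $\alpha\colon\Omega\to V(G)$.

For functions $f,g\colon\Omega\to[-1,1]$ we have
\begin{equation}\label{eq:test}
\Bigl|\int K(a,b)f(a)g(b)\D a\D b\Bigr|\le4\cutn{K}\;.
\end{equation}
We identify $K$ with its integral operator on $L^2(\Omega)$. If $K$ is symmetric and $|K|\le1$, then~\eqref{eq:test} gives
\begin{equation}\label{eq:op}
\norm{K}^4\le t(C_4,K)\le4\cutn{K}\;.
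\end{equation}
Lastly, if $G$ has $n$ vertices and $G'$ arises by deleting $r<n$ of them, then by~\cite[Lemma~2.4]{HH},
\begin{equation}\label{eq:delete}
\cutm(G,G')\le 2r/n\;.
\end{equation}

\subsection{Fractional isomorphism for graphons}
Greb\'ik and Rocha~\cite{GR} associate with a graphon $U$ on $(\Omega,\mathcal{B},\pi)$ a \emph{quotient graphon} $Q$ on a standard Borel probability space $(X,\nu)$ and a measure-preserving map $q\colon\Omega\to X$. If $\mathcal{C}$ is the sigma-algebra generated by $q$, then
\begin{equation}\label{eq:quotient}
\E(U\mid\mathcal{B}\otimes\mathcal{C})=Q^q\;.
\end{equation}
Two graphons are fractionally isomorphic if and only if their quotients are isomorphic. For these statements see~\cite[Theorem~1.2 and Claim~5.7]{GR}, or the summary in~\cite[Section~2.4]{HH}. We need the following consequence.

\begin{lemma}\label{lem:fibred}
Let $\cu$ be a family of fractionally isomorphic graphons. There is a graphon $Q$ on a space $(X,\nu)$ such that each $U\in\cu$ is at cut distance zero from a graphon $\widetilde U$ on $X\times[0,1]$ with
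\begin{equation}\label{eq:fibred}
\int_0^1\widetilde U\bigl((x,s),(y,t)\bigr)\D t=Q(x,y)\qquad\text{for almost every }(x,s,y)\;.
\end{equation}
If the members of $\cu$ are regular of degree $p$, then we may take $Q\equiv p$.
\end{lemma}

\begin{proof}
There is a single graphon $Q$ for which every $U\in\cu$ has a map $q$ satisfying~\eqref{eq:quotient}. In the regular case, \eqref{eq:quotient} holds with $X$ a single point and $Q\equiv p$. Fix $U$ and disintegrate $\pi=\int\pi_x\D\nu(x)$ along $q$. Then~\eqref{eq:quotient} says that $\int U(\omega,\cdot)\D\pi_y=Q(q(\omega),y)$ for almost every $(\omega,y)$. By~\cite[Lemma~3.22]{Kallenberg} there is a Borel map $g\colon X\times[0,1]\to\Omega$ such that $g(x,\cdot)$ sends Lebesgue measure to $\pi_x$. This map is measure-preserving and $q(g(x,s))=x$ almost everywhere, so $\widetilde U=U^g$ is as required.
\end{proof}

\subsection{Sampling and weak regularity}
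The random graph $\G(r,U)$ on $[r]$ is obtained by choosing independent points $\omega_1,\dots,\omega_r\in\Omega$ and then joining each pair $ij$ independently with probability $U(\omega_i,\omega_j)$.

\begin{lemma}[{\cite[Lemma~10.16]{Lovasz}}]\label{lem:sampling}
For every graphon $U$ and every $r\ge2$, we have $\cutm(U,\G(r,U))\le22/\sqrt{\log r}$ with probability at least $1-\exp(-r/(2\log r))$.
\end{lemma}

Given a finite partition $\cp$ of $\Omega$, let $K_\cp$ be the function obtained by averaging $K$ over the products of two parts. We have $\cutn{K_\cp}\le\cutn{K}$.

\begin{lemma}[{Frieze--Kannan~\cite{FK}; see~\cite[Section~9.2]{Lovasz}}]\label{lem:weak}
For every graphon $U$ and every integer $r\ge2$ there is a partition $\cp$ into at most $r$ parts with $\cutn{U-U_\cp}\le4/\sqrt{\log r}$.
\end{lemma}

\subsection{Weisfeiler--Leman colourings}
The stable colouring computed by the two-dimensional algorithm has the following standard properties; see~\cite{CFI,Dvorak,DGR}.

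\begin{fact}\label{fact:WL}
Let $G$ and $H$ be $2$-WL indistinguishable graphs. Then they have the same order, and there is a colouring $\chi$ of $V(G)^2\sqcup V(H)^2$ such that the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The colour $\chi(u,v)$ determines whether $u=v$ and whether $uv$ is an edge. It also determines $\chi(v,u)$ and $\chi(u,u)$.
\item\label{W2} The colour $\chi(u,v)$ determines the multiset of pairs $(\chi(u,w),\chi(w,v))$, where $w$ runs over the vertices of the graph containing $u$ and $v$.
\item\label{W3} Each colour occurs equally often in $V(G)^2$ and in $V(H)^2$.
\end{enumerate}
\end{fact}

Here and later, `determines' means that the quantity in question is one and the same function of the colour in both graphs.

\section{Main lemmas and proof of Theorem~\ref{thm:rate}}\label{sec:rate}

The three lemmas below are linked by the following notion.

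\begin{definition}
A \emph{density matrix} is a symmetric matrix $\cd=(d_{i,j})_{i,j\in[M]}$ with entries in $[0,1]$ and zero diagonal. Let $Y$ be a probability space. A graphon $V$ on $[M]\times Y$ is \emph{$\cd$-balanced} if for all $i,j\in[M]$ and almost every $s\in Y$ we have
\[
\int_YV\bigl((i,s),(j,t)\bigr)\D t=d_{i,j}\;.
\]
\end{definition}

\begin{lemma}\label{lem:fibres}
Let $\cu$ be a family of fractionally isomorphic graphons and let $M\ge8$. There is an $M\times M$ density matrix $\cd$ such that every $U\in\cu$ is within cut distance $O(1/\sqrt{\log M})$ of a $\cd$-balanced graphon on $[M]\times[0,1]$. If the members of $\cu$ are regular of degree $p$, then we may take $d_{i,j}=p$ for all $i\ne j$.
\end{lemma}

\begin{lemma}\label{lem:cells}
Let $\cd$ be a density matrix and let $m\ge4$. Every $\cd$-balanced graphon on $[M]\times[0,1]$ is within cut distance $O(1/\sqrt{\log m})$ of a $\cd$-balanced graphon on $[M]\times[m]$.
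\end{lemma}

\begin{lemma}\label{lem:round}
Let $\cd$ be a density matrix and let $B$ be a $\cd$-balanced graphon on $[M]\times[m]$. There is a graph $H$ on $[M]\times[m]$ such that the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For all $i,j\in[M]$, every vertex of $\{i\}\times[m]$ has exactly $\flo{d_{i,j}m}$ neighbours in $\{j\}\times[m]$.
\item\label{H2} We have $\cutn{A_H-B}\le1/m+2\sqrt{m/M}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $n$ below any fixed bound, edgeless graphs will do if $C$ is large enough. So assume that $n$ is large. Put $m=\flo{n^{1/3}}$ and let $M$ be the largest odd integer with $Mm\le n$. (The parity matters only in Section~\ref{sec:regular}.) Then $n-Mm<2m$ and $M\ge n^{2/3}/2$.

Take $\cd$ from Lemma~\ref{lem:fibres}. For each $U\in\cu$, Lemmas~\ref{lem:fibres}, \ref{lem:cells} and~\ref{lem:round} in turn produce a graph $H'_U$ on $[M]\times[m]$ which satisfies~\ref{H1} and
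\begin{equation}\label{eq:Hprime}
\cutm(U,H'_U)=O\biggl(\frac1{\sqrt{\log M}}+\frac1{\sqrt{\log m}}+\frac1m+\sqrt{\frac mM}\biggr)=O\biggl(\frac1{\sqrt{\log n}}\biggr)\;.
\end{equation}
Let $H_U$ be $H'_U$ together with $n-Mm$ isolated vertices. By~\eqref{eq:delete} this adds at most $4m/n$ to the distance. The sets $\{i\}\times[m]$ and the set of new vertices, if there are any, form an equitable partition of $H_U$. Its parameters depend only on $\cd$ and $n$, so the graphs $H_U$ are fractionally isomorphic.
\end{proof}

\subsection{Proofs of main lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:fibres}]
By Lemma~\ref{lem:fibred} we may assume that every member of $\cu$ is a graphon on $X\times[0,1]$ satisfying~\eqref{eq:fibred}. Put $r=\flo{M^{1/3}}$ and $\rho=22/\sqrt{\log r}$, so that $\rho=O(1/\sqrt{\log M})$.

We first pass to a finite family. By Lemma~\ref{lem:sampling}, every graphon is within distance $\rho$ of some graph on $[r]$. For each graph on $[r]$, select one member of $\cu$ within distance $\rho$ of it, if such a member exists. The selected graphons form a set $\cn$ with $|\cn|\le2^{r^2/2}\le2^{M^{2/3}/2}$, and every member of $\cu$ is within distance $2\rho$ of a member of $\cn$. It is therefore enough to prove the lemma for the graphons in $\cn$.

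Let $\mathbf{x}=(x_1,\dots,x_M)$ consist of independent $\nu$-random points. For $U\in\cn$ define a graphon on $[M]\times[0,1]$ by
\[
U_{\mathbf{x}}\bigl((i,s),(j,t)\bigr)=
\begin{cases}
U\bigl((x_i,s),(x_j,t)\bigr)&\text{if }i\ne j,\\
0&\text{if }i=j.
\end{cases}
\]
Let $d_{i,j}=Q(x_i,x_j)$ for $i\ne j$, and let $d_{i,i}=0$. By~\eqref{eq:fibred} and Fubini's theorem, almost surely $U_{\mathbf{x}}$ is $\cd$-balanced for every $U\in\cn$. In the regular case all off-diagonal entries of $\cd$ equal $p$.

Fix $U\in\cn$ and put $h(\mathbf{x})=\cutm(U,U_{\mathbf{x}})$. This function is measurable, because $\mathbf{x}\mapsto U_{\mathbf{x}}$ is measurable into $L^1$ and $\cutm(U,\cdot)$ is continuous on $L^1$.

\begin{claim}\label{cl:mean}
We have $\E h=O(1/\sqrt{\log M})$.
\end{claim}

\begin{claimproof}
Given $\mathbf{x}$, generate $F\sim\G(r,U_{\mathbf{x}})$ from points $(i_1,s_1),\dots,(i_r,s_r)$. Write $\rho'=\rho+\exp(-r/(2\log r))$. Lemma~\ref{lem:sampling} gives $\E\,\cutm(U_{\mathbf{x}},F)\le\rho'$. The indices $i_1,\dots,i_r$ are distinct with probability at least $1-r^2/M$. Conditionally on any choice of distinct indices, and with $\mathbf{x}$ still random, the points $(x_{i_1},s_1),\dots,(x_{i_r},s_r)$ are independent samples from $X\times[0,1]$. So in this case $F$ is distributed as $\G(r,U)$. Hence $\E\,\cutm(U,F)\le\rho'+r^2/M$, and the triangle inequality yields $\E h\le2\rho'+M^{-1/3}$.
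\end{claimproof}

Changing one point $x_i$ alters $U_{\mathbf{x}}$ on a set of measure at most $2/M$, and so it alters $h$ by at most $2/M$. By Theorem~\ref{thm:mcd},
\[
\Prob\bigl(h\ge\E h+M^{-1/6}\bigr)\le\exp\bigl(-M^{2/3}/2\bigr)\;.
\]
Since $|\cn|\exp(-M^{2/3}/2)<1$, with positive probability this event fails for all $U\in\cn$ simultaneously. In view of Claim~\ref{cl:mean}, almost every such $\mathbf{x}$ provides the required matrix and graphons.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Let $V$ be the given graphon and put $r=\flo{\sqrt m}$. Lemma~\ref{lem:weak} gives a partition $\cp$ into at most $r$ parts such that $S=V_\cp$ satisfies $\cutn{V-S}\le4/\sqrt{\log r}$.

We divide each fibre $\{i\}\times[0,1]$ into $m$ \emph{cells} of equal measure. First we cut as many cells as possible out of the intersection of the fibre with each part of $\cp$. What remains is then divided arbitrarily into at most $r$ further cells. Let $\mathcal{R}$ be the resulting partition into $Mm$ cells. The cells that do not lie within a part of $\cp$ have total measure at most $r/m$, and so $\norm{S-S_{\mathcal{R}}}_1\le2r/m$. Thus
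\[
\cutn{V-V_{\mathcal{R}}}\le\cutn{V-S}+\norm{S-S_{\mathcal{R}}}_1+\cutn{(S-V)_{\mathcal{R}}}\le\frac8{\sqrt{\log r}}+\frac{2r}m\;.
\]
The step function $V_{\mathcal{R}}$ represents a graphon on $[M]\times[m]$. Averaging the balance condition for $V$ over a cell shows that this graphon is $\cd$-balanced.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
View $B$ as a matrix made of $m\times m$ blocks $B_{i,j}$. All row and column sums of $B_{i,j}$ equal $d_{i,j}m$; in particular $B_{i,i}=0$. Obtain $B'$ by multiplying each nonzero block by $\flo{d_{i,j}m}/(d_{i,j}m)$. The sum of the entries of a block drops by less than $m$, so $\norm{B-B'}_1\le1/m$.

By Theorem~\ref{thm:polytope}, for each $i<j$ there is a random $\flo{d_{i,j}m}$-regular bipartite graph between $\{i\}\times[m]$ and $\{j\}\times[m]$ whose expected biadjacency matrix is $B'_{i,j}$. Choose these graphs independently and let $H$ be their union. Then~\ref{H1} holds and $\E A_H=B'$.

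For fixed $S,T\subseteq[M]\times[m]$, the integral $\int_{S\times T}A_H$ is a function of fewer than $M^2/2$ independent choices, each of which affects it by at most $2/M^2$. By Theorem~\ref{thm:mcd}, it deviates from $\int_{S\times T}B'$ by more than $t$ with probability at most $2\exp(-t^2M^2)$. Take $t=2\sqrt{m/M}$. There are $4^{Mm}$ pairs $(S,T)$, and $2\cdot4^{Mm}e^{-4Mm}<1$. Hence some outcome satisfies $\cutn{A_H-B'}\le t$, which gives~\ref{H2}.
\end{proof}

\section{Regular case and optimality}\label{sec:regular}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For bounded $n$ we take $D=0$. For large $n$ we follow the proof of Theorem~\ref{thm:rate} with $\cu$ the family of all regular graphons of degree $p$, and with $d_{i,j}=p$ for $i\ne j$. Each graph $H'_U$ is then regular of degree $D=(M-1)\flo{pm}$, and $D$ is even because $M$ is odd.

Every $D$-regular graph has a matching with $D/2$ edges. Indeed, a maximal matching covers either all vertices or all $D$ neighbours of some uncovered vertex. If we delete such a matching and join its $D$ endpoints to a new vertex, we obtain a $D$-regular graph with one more vertex. Doing this $n-Mm<2m$ times turns $H'_U$ into a $D$-regular graph $H_U$ on $n$ vertices. At most $mn$ edges have been deleted, so~\eqref{eq:delete} gives $\cutm(H'_U,H_U)=O(m/n)$. Now apply~\eqref{eq:Hprime}.
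\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d=\lceil96\ln n\rceil$, so that $d\le68\log n$. Define $U$ on $\{-1,1\}^d$ by $U(x,y)=1$ if $\ip xy>0$ and $U(x,y)=0$ otherwise. By symmetry, $U$ is regular.

Let $G$ have $n$ vertices. Let $\phi$ and $\psi$ be measure-preserving maps from $[0,1]$ to $\{-1,1\}^d$ and to $V(G)$, and put $\Delta=\cutn{U^\phi-A_G^\psi}$. Let $(x,v)$ and $(y,w)$ be the values of $(\phi,\psi)$ at two independent uniform points. Applying~\eqref{eq:test} to each of the $d$ coordinates, we get
\begin{equation}\label{eq:lower}
\E\bigl[U(x,y)\ip xy\bigr]-\E\bigl[A_G(v,w)\ip xy\bigr]\le4d\Delta\;.
\end{equation}
The random variable $\ip xy$ is symmetric, with second moment $d$ and fourth moment at most $3d^2$. By H\"older's inequality $\E|\ip xy|\ge\sqrt{d/3}$, so the first term in~\eqref{eq:lower} is at least $\sqrt{d/12}$.

For the second term, put $b(v)=\E(x\mid v)$. For a fixed vertex $v_0$ and $u=b(v_0)$, Jensen's inequality gives
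\[
e^{|u|^2}\le\E\bigl(e^{\ip ux}\bigm|v=v_0\bigr)\le n\,\E e^{\ip ux}\le ne^{|u|^2/2}\;,
\]
and so $|u|^2\le2\ln n\le d/48$. Moreover, $\E\ip u{b(w)}^2\le\E\ip uy^2=|u|^2$. Therefore
\[
\E\bigl[A_G(v,w)\ip xy\bigr]=\E\bigl[A_G(v,w)\ip{b(v)}{b(w)}\bigr]\le\bigl(\E\ip{b(v)}{b(w)}^2\bigr)^{1/2}\le\sqrt{d/48}\;.
\]
Now~\eqref{eq:lower} yields $\Delta\ge1/(4\sqrt{48d})\ge1/(250\sqrt{\log n})$.
\end{proof}

\section{Main lemmas and proof of Theorem~\ref{thm:WL}}\label{sec:WL}

\subsection{The graphons}
Fix $k$, and put $N=k+2$ and $d=2k+3$. Let $E$ be the edge set of the complete graph on $[N]$, and let $E_v$ be the set of edges at $v$. Define
\[
\Omega_0=(S^{d-1}\times S^{d-1})^E\qquad\text{and}\qquad\Omega_v=\Orth(d)^{E_v}\quad\text{for }v\in[N]\;.
\]
The points $z=(x_e,y_e)_{e\in E}$ of $\Omega_0$ are called \emph{probes}. The points $f=(f_e)_{e\in E_v}$ of $\Omega_v$ are called \emph{frames at $v$}, and we put $\sgn f=\prod_{e\in E_v}\det f_e$. Let $\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_N$. Let $\mu$ be the probability measure on $\Omega$ which gives mass $1/(N+1)$ to each part, and which on each part is proportional to the product of the uniform measures or of the Haar measures. We extend the coordinates $x_e$, $y_e$ and $f_e$ to functions on $\Omega$ by letting them be zero wherever they are not defined. Thus $f_e(a)\ne0$ precisely when $a$ is a frame at an endpoint of $e$.

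For a frame $f$ at $v$ and a probe $z$, let
\[
R(f,z)=\bigl(v,(f_e^\top x_e,f_e^\top y_e)_{e\in E_v}\bigr)\;.
\]
This records $v$ and the coordinates of the probe's vectors with respect to the frame. It takes values in the compact metric space $\Sigma=\bigsqcup_v(S^{d-1}\times S^{d-1})^{E_v}$. Fix a Borel isomorphism $\iota\colon\Sigma\to(0,1)$. Define a symmetric function $\Lambda\colon\Omega^2\to[0,1]$ to be $1$ on pairs of probes, $0$ on pairs of frames, and
\[
\Lambda(f,z)=\Lambda(z,f)=\iota(R(f,z))
\]
for a frame $f$ and a probe $z$.

Put $\sigma^+=(1,1,\dots,1)$ and $\sigma^-=(-1,1,\dots,1)$ in $\{-1,1\}^N$. Let $\Omega^\pm$ consist of all probes and, for each $v$, of the frames $f$ at $v$ with $\sgn f=\sigma^\pm_v$. Let $\mu^\pm$ have density $1$ on $\Omega_0$ and density $1+\sigma^\pm_v\sgn f$ on $\Omega_v$ with respect to $\mu$. This is an atomless probability measure on $\Omega^\pm$, and it still gives mass $1/(N+1)$ to each part. Our two graphons $U^+$ and $U^-$ are the restrictions of $\Lambda$ to $(\Omega^+,\mu^+)$ and $(\Omega^-,\mu^-)$.

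\subsection{Main lemmas}

\begin{lemma}\label{lem:densities}
The graphons $U^+$ and $U^-$ are $k$-WL indistinguishable.
\end{lemma}

\begin{lemma}\label{lem:groups}
There is $\eta>0$, depending only on $d$, such that for every finite subgroup $\Gamma$ of $\Orth(d)$ there are $x,y\in S^{d-1}$ with
\[
\max\{|\gamma x-x|,|\gamma y-y|\}>\eta\qquad\text{for all }\gamma\in\Gamma\text{ with }\det\gamma=-1\;.
\]
\end{lemma}

The last lemma concerns the situation that we want to rule out.

\begin{definition}\label{def:approx}
An \emph{approximating sequence} consists, for each $n\in\N$, of $2$-WL indistinguishable graphs $G_n^+$ and $G_n^-$ and of measure-preserving maps $\alpha_n^\pm\colon\Omega^\pm\to V(G_n^\pm)$, such that
\[
\bigl\lVert U^\pm-A_{G_n^\pm}^{\alpha_n^\pm}\bigr\rVert_\square\to0\qquad\text{as }n\to\infty\;.
\]
\end{definition}

From now on we treat $\Omega^+$ and $\Omega^-$ as disjoint sets, which we call the two \emph{sides}. Given an approximating sequence, we pull back the colouring of Fact~\ref{fact:WL} along $\alpha_n^\pm$. This gives a colour $\chi_n(a,b)$ for any two points $a,b$ on the same side. By~\ref{W2}, if $a\in\Omega^+$ and $a'\in\Omega^-$ satisfy $\chi_n(a,a)=\chi_n(a',a')$, then
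\begin{equation}\label{eq:samelaw}
\text{$\chi_n(a,\cdot)$ under $\mu^+$ and $\chi_n(a',\cdot)$ under $\mu^-$ have the same distribution.}
\end{equation}
These two functions also take the same values, since the fibres of $\alpha_n^\pm$ have positive measure.

\begin{lemma}\label{lem:coordinates}
Suppose that an approximating sequence is given, and let $e\in E$. For all large $n$ there are maps $x_{e,n},y_{e,n}\colon\Omega^+\sqcup\Omega^-\to\R^d$ and $f_{e,n}\colon\Omega^+\sqcup\Omega^-\to\R^{d\times d}$, constant on the fibres of $\alpha_n^\pm$, such that the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} On each side we have $x_{e,n}\to x_e$, $y_{e,n}\to y_e$ and $f_{e,n}\to f_e$ in $L^2$.
\item\label{C2} The values of $x_{e,n}$ on $\Omega^+$ span $\R^d$.
\item\label{C3} The colour $\chi_n(a,b)$ determines $f_{e,n}(a)^\top f_{e,n}(b)$, $f_{e,n}(a)^\top x_{e,n}(b)$ and $f_{e,n}(a)^\top y_{e,n}(b)$.
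\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:WL}]
We take $U=U^+$ and $W=U^-$. By Lemma~\ref{lem:densities} we only have to show that $c$ exists. If it does not, then there is an approximating sequence. Take $\eta$ from Lemma~\ref{lem:groups} and the maps from Lemma~\ref{lem:coordinates}. Call a point $a$ on either side \emph{typical} if for every $e\in E$,
\[
|x_{e,n}(a)-x_e(a)|\le\frac\eta4\;,\qquad|y_{e,n}(a)-y_e(a)|\le\frac\eta4\;,\qquad\norm{f_{e,n}(a)-f_e(a)}<\frac12\;.
\]
By~\ref{C1}, the measure of the set of atypical points tends to zero. In what follows, $n$ is sufficiently large.

\emph{Step 1: choosing a probe.}
Let $S_e^\pm$ be the finite set of values of $x_{e,n}$ on $\Omega^\pm$, and let $\Gamma_e=\{\gamma\in\Orth(d):\gamma S_e^+=S_e^+\}$. By~\ref{C2} this group is finite. Let $\bar x_e,\bar y_e$ be the unit vectors that Lemma~\ref{lem:groups} provides for $\Gamma_e$. Consider the probes $z\in\Omega^+$ with $|x_e(z)-\bar x_e|\le\eta/4$ and $|y_e(z)-\bar y_e|\le\eta/4$ for all $e$. They form a set whose measure is positive and independent of $n$, so we can fix a typical probe $z$ among them. An orthogonal map which fixes both $x_{e,n}(z)$ and $y_{e,n}(z)$ moves each of $\bar x_e$ and $\bar y_e$ by at most $\eta$. Hence
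\begin{equation}\label{eq:rigid}
\text{every $\gamma\in\Gamma_e$ which fixes $x_{e,n}(z)$ and $y_{e,n}(z)$ has determinant $1$.}
\end{equation}
By~\ref{W1} and~\ref{W3} we can also fix a point $z'\in\Omega^-$ with $\chi_n(z',z')=\chi_n(z,z)$.

\emph{Step 2: choosing frames.}
By~\eqref{eq:samelaw}, we can couple a $\mu^+$-random point $a$ and a $\mu^-$-random point $a'$ so that $\chi_n(z,a)=\chi_n(z',a')$. For each $v\in[N]$, the point $a$ is a frame at $v$ with probability $1/(N+1)$, while the probability that $a$ or $a'$ is atypical tends to zero. So there are typical points $a_v\in\Omega^+$ and $a'_v\in\Omega^-$ such that $a_v$ is a frame at $v$ and $\chi_n(z,a_v)=\chi_n(z',a'_v)$. By~\ref{W1},
\begin{equation}\label{eq:colours}
\chi_n(a_v,z)=\chi_n(a'_v,z')\qquad\text{and}\qquad\chi_n(a_v,a_v)=\chi_n(a'_v,a'_v)\;.
\end{equation}

\emph{Step 3: comparing orientations.}
Let $v\in[N]$ and $e\in E_v$. Write $L=f_{e,n}(a_v)$ and $L'=f_{e,n}(a'_v)$. The matrix $L$ is at distance less than $1/2$ from the orthogonal matrix $f_e(a_v)$. Hence its singular values exceed $1/2$, and $\det L$ has the sign of $\det f_e(a_v)$. By~\ref{C3} and~\eqref{eq:colours} we have $L^\top L=L'^\top L'$, so
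\[
\gamma_{v,e}:=L'L^{-1}\in\Orth(d)\;.
\]
In particular $\norm{L'}>1/2$. Since $a'_v$ is typical, it follows that $f_e(a'_v)\ne0$, so $a'_v$ is a frame at an endpoint of $e$. This holds for all $e\in E_v$, and $N\ge3$, so $a'_v$ is a frame at $v$. As before, $\det L'$ has the sign of $\det f_e(a'_v)$. Thus $\det\gamma_{v,e}=\det f_e(a_v)\det f_e(a'_v)$, and
\begin{equation}\label{eq:parity}
\prod_{v\in[N]}\prod_{e\in E_v}\det\gamma_{v,e}=\prod_{v\in[N]}\sgn(a_v)\sgn(a'_v)=\prod_{v\in[N]}\sigma_v^+\sigma_v^-=-1\;.
\end{equation}

Suppose now that $b\in\Omega^+$ and $b'\in\Omega^-$ satisfy $\chi_n(a_v,b)=\chi_n(a'_v,b')$. By~\ref{C3},
\[
L^\top x_{e,n}(b)=L'^\top x_{e,n}(b')=L^\top\gamma_{v,e}^{-1}x_{e,n}(b')\;,
\]
and the same holds for $y_{e,n}$. Therefore
\begin{equation}\label{eq:transport}
\gamma_{v,e}\,x_{e,n}(b)=x_{e,n}(b')\qquad\text{and}\qquad\gamma_{v,e}\,y_{e,n}(b)=y_{e,n}(b')\;.
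\end{equation}
By~\eqref{eq:samelaw} and~\eqref{eq:colours}, every $b$ has such a partner $b'$ and vice versa. So $\gamma_{v,e}S_e^+=S_e^-$. By~\eqref{eq:colours}, we may also apply~\eqref{eq:transport} with $b=z$ and $b'=z'$.

For an edge $e=vw$, it follows that $\gamma_{w,e}^{-1}\gamma_{v,e}$ belongs to $\Gamma_e$ and fixes both $x_{e,n}(z)$ and $y_{e,n}(z)$. By~\eqref{eq:rigid} we get $\det\gamma_{v,e}=\det\gamma_{w,e}$. So each edge contributes the factor $1$ to the left-hand side of~\eqref{eq:parity}, which is a contradiction.
\end{proof}

\subsection{Proofs of main lemmas}

The first proof is a continuous version of the parity argument for homomorphism counts into Cai--F\"urer--Immerman graphs; compare~\cite{Roberson,Neuen}.

\begin{proof}[Proof of Lemma~\ref{lem:densities}]
Let $F$ be a loopless multigraph of treewidth at most $k$. For $\omega\in\Omega^{V(F)}$, put $\Phi(\omega)=\prod_{ij\in E(F)}\Lambda(\omega_i,\omega_j)$. For a labelling $\ell\colon V(F)\to\{0,1,\dots,N\}$ and a set $S\subseteq\ell^{-1}([N])$, put
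\[
I(\ell,S)=\int_{\prod_i\Omega_{\ell(i)}}\Phi(\omega)\prod_{i\in S}\sgn(\omega_i)\D\mu^{V(F)}(\omega)\;.
\]
Expanding the densities of $\mu^\pm$, we find that
\[
t(F,U^\pm)=\sum_{\ell,S}I(\ell,S)\prod_{v\in[N]}(\sigma_v^\pm)^{|S\cap\ell^{-1}(v)|}\;.
\]
Fix $\ell$ and $S$ with $I(\ell,S)\ne0$. For $Y\subseteq V(F)$ write $n_v(Y)=|S\cap Y\cap\ell^{-1}(v)|$. It suffices to show that $n_v(V(F))$ is even for every $v\in[N]$.

\begin{claim}\label{cl:reflect}
Let $X,Y\subseteq V(F)$ be disjoint sets such that $|X|\le k+1$ and all neighbours of vertices of $Y$ lie in $X\cup Y$. Then $n_v(Y)$ has the same parity for all $v\in[N]\setminus\ell(X)$.
\end{claim}

\begin{claimproof}
Let $v,w\in[N]\setminus\ell(X)$ be distinct, and let $e=vw$. Fix the points $\omega_i$ for $i\notin Y$. The vectors $x_e(\omega_i)$ and $y_e(\omega_i)$ with $i\in X$ span a space of dimension at most $2k+2<d$. So some reflection $\rho\in\Orth(d)$ fixes all of them. Let $\hat\rho\colon\Omega\to\Omega$ multiply the coordinates $x_e$, $y_e$ and $f_e$ on the left by $\rho$ and leave all other coordinates unchanged. This map preserves $\mu$ and each part of $\Omega$, and it satisfies $\Lambda(\hat\rho a,\hat\rho b)=\Lambda(a,b)$. It fixes $\omega_i$ for every $i\in X$, because none of these points is a frame at $v$ or $w$. It reverses $\sgn$ on $\Omega_v\cup\Omega_w$ and preserves it on all other frames.

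Now substitute $\hat\rho\omega_i$ for $\omega_i$ for all $i\in Y$. This leaves $\Phi$ unchanged and multiplies the product of signs by $(-1)^{n_v(Y)+n_w(Y)}$. If the exponent were odd, then the integral over $(\omega_i)_{i\in Y}$ would vanish for every choice of the other points. This would give $I(\ell,S)=0$.
\end{claimproof}

By Claim~\ref{cl:reflect} with $X=\varnothing$ and $Y=V(F)$, all the numbers $n_v(V(F))$ have the same parity. Suppose that they are odd. Take a tree decomposition of $F$ with tree $T$ and bags $X_t$ of size at most $k+1$. For an edge $tt'$ of $T$, let $Y_{t,t'}$ be the set of vertices outside $X_t\cap X_{t'}$ which appear in a bag of the component of $T-tt'$ containing $t'$. The sets $Y_{t,t'}$, $Y_{t',t}$ and $X_t\cap X_{t'}$ partition $V(F)$, and no edge of $F$ joins the first two.

For each $v\in[N]\setminus\ell(X_t\cap X_{t'})$, exactly one of $n_v(Y_{t,t'})$ and $n_v(Y_{t',t})$ is odd. Such a $v$ exists because $N>k+1$, and by Claim~\ref{cl:reflect} the outcome does not depend on $v$. Direct the edge from $t$ to $t'$ if $n_v(Y_{t,t'})$ is odd, and from $t'$ to $t$ otherwise.

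The directed tree has a sink $t$. Choose $v\in[N]\setminus\ell(X_t)$. The sets $Y_{t,t'}$, taken over the neighbours $t'$ of $t$, partition $V(F)\setminus X_t$, and every $n_v(Y_{t,t'})$ is even. Since $n_v(X_t)=0$, the number $n_v(V(F))$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Let $J=J(d)$ be as in Theorem~\ref{thm:jordan}. The measure of the set $\{x\in S^{d-1}:|\ip xu|<\theta\}$ does not depend on the unit vector $u$, and it tends to zero with $\theta$. So there is $\theta\in(0,1)$ with the following property: for any at most $\max\{d,J\}$ unit vectors $u_i$, some unit vector $x$ satisfies $|\ip x{u_i}|\ge\theta$ for all $i$. Put $\eta=\theta^2/2$.

Let $A$ be an abelian subgroup of $\Gamma$ of index at most $J$. Then $\R^d$ is an orthogonal sum of $A$-invariant lines and planes, with $A$ acting on each of the planes by rotations. For $g\in A$, the restriction of $g-I$ to each summand is a scalar multiple of an isometry. Choose a unit vector $x$ whose projection onto each summand has length at least $\theta$. Then
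\begin{equation}\label{eq:abelian}
|gx-x|\ge\theta\norm{g-I}\qquad\text{for all }g\in A\;.
\end{equation}

Let $\Gamma'$ be the set of all $\gamma\in\Gamma$ with $\det\gamma=-1$ and $|\gamma x-x|\le\eta$. From each left coset of $A$ that meets $\Gamma'$, pick an element $\gamma_j\in\Gamma'$. An orthogonal matrix of determinant $-1$ has $-1$ as an eigenvalue, so there is a unit vector $u_j$ with $\gamma_ju_j=-u_j$. Choose a unit vector $y$ with $|\ip y{u_j}|\ge\theta$ for all $j$. Then $|\gamma_jy-y|\ge|\ip{\gamma_jy-y}{u_j}|\ge2\theta$.

It remains to show that $|\gamma y-y|>\eta$ for every $\gamma\in\Gamma'$. Write $\gamma=\gamma_jg$ with $g\in A$. We have $|gx-x|=|\gamma x-\gamma_jx|\le2\eta$. By~\eqref{eq:abelian}, $\norm{\gamma-\gamma_j}=\norm{g-I}\le2\eta/\theta=\theta$. Therefore $|\gamma y-y|\ge2\theta-\theta>\eta$.
\end{proof}

The last proof uses two familiar devices: recovering a graphon from its higher operator powers, as in~\cite{LS}, and the continuity of eigenspaces in the cut norm, as in~\cite{Szegedy}.

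\begin{proof}[Proof of Lemma~\ref{lem:coordinates}]
By a \emph{pair function} we mean a real square-integrable function on $(\Omega^+)^2\sqcup(\Omega^-)^2$. We view it also as a Hilbert--Schmidt operator on $L^2(\Omega^+)\oplus L^2(\Omega^-)$. Its transpose is $K^\top(a,b)=K(b,a)$. The composition of two pair functions is $(K\circ K')(a,b)=\int K(a,c)K'(c,b)\D c$, where the integral is over the side containing $a$ and $b$. Recall that $\norm{K}\le\norm{K}_2$, and that $\norm{K\circ K'}_2$ is at most both $\norm{K}\norm{K'}_2$ and $\norm{K}_2\norm{K'}$.

Call a pair function \emph{$n$-invariant} if its value at $(a,b)$ is determined by $\chi_n(a,b)$. By~\ref{W1} and~\ref{W2}, the $n$-invariant functions are closed under pointwise operations, transposition and composition. Call $K$ \emph{visible} if there are $n$-invariant functions $K_n$ with $\norm{K_n-K}_2\to0$. Visible functions are closed under linear combinations, transposition and composition. They are also closed under $L^2$-limits, because the distance to the space of $n$-invariant functions is $1$-Lipschitz.

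If $K$ and $K'$ are visible and $h\colon\R^2\to\R$ is a bounded Borel function, then $h(K,K')$ is visible too. This is clear when $h$ is Lipschitz. In general it follows because bounded Lipschitz functions are dense in $L^2$ of the joint distribution of $(K,K')$. In particular, pointwise products of bounded visible functions are visible.

\begin{claim}\label{cl:visible}
The pair function $\Lambda$, which equals $U^\pm$ on $(\Omega^\pm)^2$, is visible.
\end{claim}

\begin{claimproof}
Let $A_n$ be the pair function obtained by pulling back the adjacency matrices of $G_n^+$ and $G_n^-$. It is $n$-invariant by~\ref{W1}, and $\norm{A_n-\Lambda}\to0$ by~\eqref{eq:op}. In this proof, powers refer to composition. For fixed $j\ge2$ we have
\[
A_n^j-\Lambda^j=\sum_{i=0}^{j-1}A_n^i\circ(A_n-\Lambda)\circ\Lambda^{j-1-i}\;.
\]
Every term contains a factor $A_n$ or $\Lambda$. These have operator norm at most $1$ and $L^2$-norm at most $\sqrt2$. Hence $\norm{A_n^j-\Lambda^j}_2\to0$, and $\Lambda^j$ is visible. It follows that $\Lambda-\Lambda\circ(I-\Lambda^2)^j$ is visible for every $j\ge1$. The eigenvalues $\lambda_i$ of $\Lambda$ lie in $[-1,1]$ and are square-summable. By dominated convergence,
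\[
\norm{\Lambda\circ(I-\Lambda^2)^j}_2^2=\sum_i\lambda_i^2(1-\lambda_i^2)^{2j}\to0\qquad\text{as }j\to\infty\;.
\]
So $\Lambda$ is a limit of visible functions.
\end{claimproof}

Let $p_0=x_e$ and $p_1=y_e$, and let $p_2,\dots,p_{d+1}$ be the columns of $f_e$. These are bounded maps from $\Omega^+\sqcup\Omega^-$ to $\R^d$.

\begin{claim}\label{cl:products}
For each $i\in\{0,\dots,d+1\}$, the pair function $K_i(a,b)=\ip{p_i(a)}{p_0(b)}$ is visible.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:visible}, the indicator of $\{\Lambda=1\}$ is visible. This is the indicator that both $a$ and $b$ are probes. Composing it on the left with the constant function $N+1$, we see that the indicator that $b$ is a probe is visible.

Let $g\colon\Sigma\to\R$ be a bounded Borel function, and extend $g\circ\iota^{-1}$ by zero outside $(0,1)$. Apply this function to $\Lambda$ and multiply by the indicator that $b$ is a probe. The result is visible. It equals $g(R(a,b))$ if $a$ is a frame and $b$ is a probe, and it is zero otherwise. In particular, for $i\ge2$ both $K_i$ and $K_i'(a,b)=\ip{p_i(a)}{p_1(b)}$ are visible.

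The matrix $f_e(c)$ is orthogonal on a set of measure $2/(N+1)$ on each side, and it vanishes elsewhere. Consequently
\[
\sum_{i=2}^{d+1}K_i^\top\circ K_i=\frac2{N+1}K_0\qquad\text{and}\qquad\sum_{i=2}^{d+1}(K_i')^\top\circ K_i=\frac2{N+1}K_1\;.
\]
So $K_0$ and $K_1$ are visible as well.
\end{claimproof}

Put $\kappa=d(N+1)$. On each side we have $\kappa\int p_0p_0^\top=I$. That is, the $d$ coordinates of $\sqrt\kappa\,p_0$ are orthonormal, and $P=\kappa K_0$ is the orthogonal projection onto their span. By Claim~\ref{cl:products} there are $n$-invariant functions $\widetilde P_n$ converging to $P$ in $L^2$, and after symmetrising we may assume that they are symmetric.

Let $P_n$ be the spectral projection of $\widetilde P_n$ for the eigenvalues greater than $1/2$. Since $\widetilde P_n$ has finite rank, $P_n$ is a polynomial in $\widetilde P_n$ with no constant term. Hence $P_n$ is an $n$-invariant pair function. The spectrum of $\widetilde P_n$ lies within distance $\norm{\widetilde P_n-P}\to0$ of $\{0,1\}$. It follows that $\norm{P_n-\widetilde P_n}\to0$, and so $\norm{P_n-P}\to0$. Orthogonal projections at distance less than $1$ have equal rank. Thus, for large $n$, the projection $P_n$ has rank exactly $d$ on each side.

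On each side separately, apply $P_n$ to the coordinates of $\sqrt\kappa\,p_0$ and run the Gram--Schmidt process. This gives an orthonormal basis of the range of $P_n$ on that side, and the basis converges in $L^2$ to the coordinates of $\sqrt\kappa\,p_0$. Let $\sqrt\kappa\,p_{0,n}$ be the map with these basis functions as coordinates. Then $p_{0,n}\to p_0$ in $L^2$, the values of $p_{0,n}$ on each side span $\R^d$, and
\[
P_n(a,b)=\kappa\ip{p_{0,n}(a)}{p_{0,n}(b)}\;.
\]
Put $K_{0,n}=P_n/\kappa$. For $i\ge1$, use Claim~\ref{cl:products} to choose $n$-invariant functions $K_{i,n}\to K_i$, and define
\begin{equation}\label{eq:pin}
p_{i,n}(a)=\kappa\int K_{i,n}(a,c)\,p_{0,n}(c)\D c\;.
\end{equation}
By orthonormality, \eqref{eq:pin} holds for $i=0$ too. The right-hand side of~\eqref{eq:pin} converges in $L^2$ to $\kappa\int\ip{p_i(a)}{p_0(c)}\,p_0(c)\D c=p_i(a)$. Moreover, for all $i$ and $j$,
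\[
\ip{p_{i,n}(a)}{p_{j,n}(b)}=\kappa\,\bigl(K_{i,n}\circ P_n\circ K_{j,n}^\top\bigr)(a,b)\;,
\]
and this function is $n$-invariant. All functions indexed by $n$ are constant on the fibres of $\alpha_n^\pm$ in each variable, so these identities hold at every point.

Finally, let $x_{e,n}=p_{0,n}$ and $y_{e,n}=p_{1,n}$, and let $f_{e,n}$ have columns $p_{2,n},\dots,p_{d+1,n}$. These maps satisfy~\ref{C1}--\ref{C3}.
\end{proof}

\end{document}
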